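\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Names}{\mathbb{A}}
\newcommand{\barNames}{\overline{\mathbb{A}}}
\newcommand{\Perm}{\mathsf{Perm}(\Names)}
\newcommand{\Nom}{\mathbf{Nom}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\FN}{\mathsf{FN}}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\fresh}{\mathbin{\#}}
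\newcommand{\br}[1]{{\mid}#1}
\newcommand{\bind}[1]{\langle #1\rangle}
\newcommand{\alphaeq}{\equiv_\alpha}
\newcommand{\powf}{\mathcal{P}_\omega}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\DD}{\mathcal{D}}

\title{Graded Semantics of Local Freshness by Erasing Bars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Nominal transition systems with name allocation generate data words
  by renaming the binders in their traces. When all of
  $\alpha$-equivalence is allowed in this step, one speaks of
  \emph{local freshness}. Schulze, Schr\"oder, and Cengiz have shown
  that the resulting trace equivalence is captured by two graded
  nominal theories, one with and one without name restriction. We give
  a short, self-contained proof of this theorem. Soundness and
  completeness both follow from one combinatorial fact, a version of a
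  criterion known from inclusion checking: Every inclusion between the
  data languages of finite sets of traces is witnessed by erasing
  binders. In particular, the data languages themselves form a model
  of name restriction, so that no function space model is needed. We
  also give a short proof of the accompanying general theorem that
  depth-$1$ nominal theories induce depth-$1$ graded monads.
\end{abstract}

\section{Introduction}\label{sec:intro}

Systems that handle identifiers, nonces, or other data are commonly
modelled as reading words over an infinite alphabet of names. In
\emph{regular nondeterministic nominal automata
  (RNNA)}~\cite{SchroderEA17}, a transition either reads a known
name~$a$ or binds a new one, written~$\br a$. Traces are thus strings
with binders. Their \emph{local freshness} semantics consists of the
data words obtained by first $\alpha$-renaming and then removing all
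bars. This semantics identifies different sets of traces. For example,
a state that has the trace~$\br a$ gains no data word by also having
the trace~$a$.

Schulze, Schr\"oder, and Cengiz~\cite{SchulzeEA26} show that this
example accounts for all such identifications. They work in
\emph{graded semantics}~\cite{MiliusEA15,DorschEA19}, where a process
equivalence is specified by a graded monad, and develop an equational
logic for presenting graded monads on nominal sets. Their main result
on name allocation~\cite[Theorem~6.3]{SchulzeEA26} says that the usual
trace axioms together with $ax\le\br ax$ capture local freshness, and
that this remains true when name restriction is added. Their main
general result~\cite[Theorem~5.13]{SchulzeEA26} says that theories of
depth~$1$, such as these two, induce \emph{depth-$1$} graded monads.
Both results enter their game characterization of trace equivalence.

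We prove both theorems in their original generality, by simpler
arguments.
\begin{itemize}
\item For local freshness (Theorem~\ref{thm:local}), the original proof
  builds a model from nested finitely supported functions subject to a
  closure condition, and verifies the restriction axioms by
  calculations with permutations. It then shows that this model
  computes the data languages, using an inversion principle for
  $\alpha$-equivalence and an injectivity lemma for single traces.
  Completeness takes a further induction with auxiliary sums of
  terms. We derive both directions from one lemma on strings
  (Lemma~\ref{lem:erase}). Name restriction becomes a filter on finite
  sets, for which the axioms can be read off.
\item For the depth-$1$ property (Theorem~\ref{thm:depth1}), the
  original proof splits terms into layers and shows by induction on
  derivations that the resulting map is well defined. We instead place
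  the target algebra on top of a truncated free model, and obtain the
  map from freeness.
\end{itemize}
From~\cite{SchulzeEA26} we assume only definitions. The routine facts
about renaming and term models, which the original proofs use as well,
are proved in Appendix~\ref{sec:appendix}.

\paragraph*{Related work}
The closest work is~\cite{SchulzeEA26}, whose proofs of the two
theorems are the only ones known to us. The ordering of strings by
erasure of bars, and its use to characterize inclusion of data
languages, are due to Schr\"oder, Kozen, Milius, and
Wi{\ss}mann~\cite{SchroderEA17}, who employ them in inclusion checking
for RNNA; see~\cite{PruckerSchroder24} for trees. Lemma~\ref{lem:erase}
is a version of their criterion for finite sets of traces with
poststates, and we prove it in full. What we add is that the criterion
yields the entire axiomatization, including soundness of name
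restriction in the sense of Pitts~\cite[Chapter~9]{Pitts13}. The
filter that we use at all depths already appears at depth~$0$ in the
model of~\cite{SchulzeEA26}. The depth-$1$ theorem over sets is due to
Milius, Pattinson, and Schr\"oder~\cite{MiliusEA15}. Our proof is
inspired by the observation of Dorsch, Milius, and
Schr\"oder~\cite[Lemma~5.3]{DorschEA19} that the coequalizer in
question expresses freeness of a two-level algebra over its lower
level.

\section{Preliminaries}\label{sec:prelims}

We use elementary category theory and the basics of nominal
sets~\cite{Pitts13}. Let~$\Names$ be a countably infinite set of
\emph{names}, $\Perm$ its group of finite permutations, and $\Fix(N)$
the subgroup fixing $N\subseteq\Names$ pointwise. A \emph{nominal set}
is a $\Perm$-set in which every element~$x$ is fixed by $\Fix(N)$ for
some finite~$N$. The least such~$N$ is $\supp(x)$, and $a\fresh x$
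(`$a$ is fresh for~$x$') means $a\notin\supp(x)$. Nominal sets and
equivariant maps form the category~$\Nom$, with terminal object
$1=\{\star\}$. Equivariant maps preserve freshness. Finite products,
quotients by equivariant equivalences, and finite powersets $\powf X$
of nominal sets are nominal, and the support of a finite set is the
union of the supports of its elements.

The \emph{abstraction set} $[\Names]X$ consists of the classes
$\bind ax$ of pairs $(a,x)\in\Names\times X$, where $(a,x)$ is
identified with $(a\ b)\cdot(a,x)$ for $b\fresh(a,x)$. For equivariant
$g\colon\Names\times X\to Y$,
\begin{equation}\label{eq:binder}
  g\text{ factors through }[\Names]X
  \quad\iff\quad a\fresh g(a,x)\text{ for all }a,x.
\end{equation}
Indeed, both sides say that $(a\ b)$ fixes $g(a,x)$ whenever
$b\fresh(a,x)$.

\section{Traces with Name Allocation}\label{sec:traces}

We fix notation for strings with binders and for the systems that
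generate them~\cite{SchroderEA17,SchulzeEA26}. Let
$\barNames=\Names\cup\{\br a : a\in\Names\}$. A \emph{pretrace} of
length~$n$ over a nominal set~$X$ is a string $\ell_1\dots\ell_nx$
with $\ell_i\in\barNames$ and \emph{poststate} $x\in X$. We identify
pretraces over~$1$ with words over~$\barNames$. \emph{Free names} are
given by
\begin{equation}\label{eq:fn}
  \FN(x)=\supp(x),\qquad \FN(aw)=\FN(w)\cup\{a\},\qquad
  \FN(\br aw)=\FN(w)\setminus\{a\}.
\end{equation}
So a name occurring among the letters is free iff its first occurrence
has no bar.

\begin{defn}[Renaming and data languages]
  A \emph{renaming step} replaces a suffix $\br aw$ of a pretrace with
  $(a\ b)\cdot(\br aw)$, where $b\fresh(a,w)$. Such steps are
  reversible. Sequences of them define
  \emph{$\alpha$-equivalence}~$\alphaeq$, with classes $[w]_\alpha$.
  Let $\ub(w)$ be~$w$ with all bars removed. The \emph{data language}
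  of a set~$S$ of classes is
  \[
    D(S)=\{\ub(w) : [w]_\alpha\in S\},
  \]
  and $D(w)$ abbreviates $D(\{[w]_\alpha\})$.
\end{defn}

\noindent Clearly, $\alphaeq$ and~$D$ are equivariant, and~$\alphaeq$
is preserved by prefixing a letter. We need the following standard
facts.

\begin{lemma}\label{lem:alpha}
  Free names are invariant under~$\alphaeq$, and
  $\supp([w]_\alpha)=\FN(w)$. Every class has a representative whose
  barred names are pairwise distinct and avoid a given finite set.
\end{lemma}

\begin{defn}
  A (finitely branching) \emph{regular nominal transition system
    (RNTS)} is a nominal set~$C$ with finitely many orbits, together
  with an equivariant map
  \[
    \gamma\colon C\to H_\omega C
    =\powf(\Names\times C)\times\powf([\Names]C).
  \]
  For $\gamma(q)=(U,V)$, we write $q\xrightarrow{a}q'$ if
  $(a,q')\in U$, and $q\xrightarrow{\br a}q'$ if $\bind aq'\in V$. Let
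  $L(q)$ be the set of classes of words labelling finite paths
  from~$q$. States $q,q'$, possibly in different systems, are
  \emph{trace equivalent under local freshness} if
  $D(L(q))=D(L(q'))$.
\end{defn}

\section{Graded Monads and Graded Nominal Algebra}\label{sec:algebra}

We next recall the algebraic framework, and then prove the depth-$1$
theorem.

\begin{defn}[Graded semantics~\cite{MiliusEA15}]
  A \emph{graded monad} on~$\Nom$ has functors $M_n$ for $n<\omega$
  and natural transformations $\eta\colon\mathsf{Id}\to M_0$ and
  $\mu^{nk}\colon M_nM_k\to M_{n+k}$ such that
  $\mu^{0n}\cdot\eta M_n=\mathit{id}=\mu^{n0}\cdot M_n\eta$ and
  $\mu^{n,k+m}\cdot M_n\mu^{km}=\mu^{n+k,m}\cdot\mu^{nk}M_m$. Thus,
  $M_0$ is a monad and each $(M_nX,\mu^{0n}_X)$ is an $M_0$-algebra.
  The graded monad is \emph{depth-$1$} if, for all~$n$ and~$X$, the
  map $\mu^{1n}_X$ is a coequalizer of
  \begin{equation}\label{eq:pair}
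    M_1\mu^{0n}_X,\ \mu^{10}_{M_nX}\colon
    M_1M_0M_nX\rightrightarrows M_1M_nX
  \end{equation}
  in the category of $M_0$-algebras. A \emph{graded semantics}
  for~$H_\omega$ is a graded monad with a natural transformation
  $\beta\colon H_\omega\to M_1$. For an RNTS $(C,\gamma)$, it
  determines maps $\gamma^{(n)}\colon C\to M_n1$ by
  \[
    \gamma^{(0)}=M_0!\cdot\eta,\qquad
    \gamma^{(n+1)}=\mu^{1n}\cdot M_1\gamma^{(n)}\cdot\beta\cdot\gamma.
  \]
  Two states are \emph{behaviourally equivalent} if their images in
  $M_n1$ agree for every~$n$.
\end{defn}

\begin{defn}[Graded nominal theories~\cite{SchulzeEA26}]
  A \emph{signature} consists of \emph{pure}, \emph{free}, and
  \emph{bound} symbols~$f$, each with an arity and a depth
  in~$\mathbb{N}$. Depending on its kind, $f$ gives rise to
  \emph{operations}~$o$ of the form $f$, $a.f$, or $\nu a.f$, where
  $a\in\Names$. \emph{Terms} over a nominal set~$X$ are formed as
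  follows. Each $x\in X$ is a term of depth~$0$. If~$o$ has depth~$d$
  and~$\vec t$ is a tuple of depth-$m$ terms matching its arity, then
  $o(\vec t\,)$ is a term of depth $m+d$. Permutations act on variables
  and on all names in a term, and substitution $t\sigma$ is literal
  replacement of variables.

  A \emph{theory}~$T$ is a signature with a set of \emph{axioms}
  $Y\vdash_m r=s$, where $r,s$ are depth-$m$ terms over a nominal
  set~$Y$ with finitely many orbits. It is \emph{depth-$1$} if its
  symbols and axioms have depth at most~$1$. \emph{Derivable equality}
  on terms over~$X$ is the least congruence (one equivalence relation
  per depth, preserved by all operations) closed under the rules
  \[
    (\text{ax})\;
    \frac{\pi\cdot\sigma(y)=\sigma(\pi\cdot y)\quad
          (\pi\in\Perm,\ y\in Y)}
         {(\tau\cdot r)\sigma=(\tau\cdot s)\sigma}
    \qquad
    (\text{perm})\;
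    \frac{\vec t=(a\ b)\cdot\vec u}
         {\nu a.f(\vec t\,)=\nu b.f(\vec u)}.
  \]
  Here $Y\vdash_m r=s$ is an axiom, $\tau\in\Perm$, and $\sigma$
  maps~$Y$ to terms over~$X$ of a common depth; in (perm), $a\neq b$
  and $a\fresh\vec u$.
\end{defn}

\begin{defn}[Models]
  An \emph{algebra} of height $n\le\omega$ has nominal sets~$A_k$ for
  finite $k\le n$. It interprets each operation~$o$ of arity~$p$ and
  depth~$d$ by maps $o_A\colon A_k^p\to A_{k+d}$, for $k+d\le n$, such
  that
  \begin{equation}\label{eq:algebra}
    \pi\cdot o_A(\vec x)=(\pi\cdot o)_A(\pi\cdot\vec x)
    \qquad\text{and}\qquad a\fresh(\nu a.f)_A(\vec x).
  \end{equation}
  A \emph{homomorphism} is a family of equivariant maps preserving the
  operations. A \emph{valuation} is an equivariant map
  $\iota\colon Y\to A_k$. If $k+m\le n$, it gives each depth-$m$
  term~$t$ over~$Y$ a value $\sem t^\iota\in A_{k+m}$ by recursion. A
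  \emph{model} of~$T$ is an algebra in which the two sides of each
  axiom agree under all such valuations.
\end{defn}

\noindent By~\eqref{eq:binder}, these are the models
of~\cite{SchulzeEA26}. The height is~$\omega$ unless we say otherwise.
Any consecutive levels of a model again form a model, and
homomorphisms satisfy $h(\sem t^\iota)=\sem t^{h\cdot\iota}$. The usual
term model construction gives the following.

\begin{lemma}[Term models]\label{lem:term}
  Derivable equalities hold in all models. The classes~$[t]$ of terms
  over~$X$ modulo derivable equality form a model~$FX$. For every
  model~$A$, each valuation $X\to A_0$ extends uniquely along
  $\eta\colon x\mapsto[x]$ to a homomorphism into~$A$ from~$FX$,
  truncated to the height of~$A$.
\end{lemma}

\noindent The graded monad \emph{induced by~$T$} has $M_nX=(FX)_n$.
The family $(M_ng)_n$ is the homomorphism extending $\eta\cdot g$, and
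$(\mu^{nk}_X)_n$ is the homomorphism $F(M_kX)\to(M_{n+k}X)_n$ extending
the identity of $M_kX$. Functoriality, naturality, and the monad laws
hold by uniqueness of extensions. As in ordinary universal algebra, we
can view monad algebras as models:

\begin{lemma}\label{lem:em}
  Each $M_0$-algebra $(Q,\xi)$ is a model of height~$0$ with
  $o_Q(\vec x)=\xi[o(\vec x)]$. On $(M_nX,\mu^{0n}_X)$, these are the
  depth-$0$ operations of~$FX$. The morphisms of $M_0$-algebras are
  exactly the homomorphisms of these models.
\end{lemma}

\begin{theorem}[Depth~$1$~\cite{SchulzeEA26}]\label{thm:depth1}
  If~$T$ is a depth-$1$ theory, then its induced graded monad is
  depth-$1$.
\end{theorem}

\begin{proof}
  Put $Y=M_nX$, and let $g\colon M_1Y\to Q$ be a morphism of
  $M_0$-algebras that merges the pair~\eqref{eq:pair}. We must show
  that~$g$ factors uniquely through~$\mu^{1n}$. Consider the
  algebra~$A$ of height $n+1$ with levels
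  \[
    M_0X,\ \dots,\ M_nX,\ Q.
  \]
  Its operations are those of~$FX$ up to level~$n$, those of~$Q$ at the
  top, and $o_A(\vec y)=g[o(\vec y)]$ for depth-$1$ operations
  from~$Y$ to~$Q$. The latter inherit~\eqref{eq:algebra} from~$FY$.

  The pair $(\mu^{0n},g)\colon(M_0Y,M_1Y)\to(Y,Q)$ is a homomorphism.
  Indeed, both maps preserve depth-$0$ operations by
  Lemma~\ref{lem:em}. For~$o$ of depth~$1$ and~$\vec z$ in $M_0Y$,
  evaluating $g\cdot\mu^{10}=g\cdot M_1\mu^{0n}$ at
  $[o(\vec z)]\in M_1M_0Y$ gives
  $g(o_{FY}(\vec z))=o_A(\mu^{0n}(\vec z))$.

  Every valuation~$\iota$ into~$Y$ equals $\mu^{0n}\cdot\eta\cdot\iota$.
  So for a depth-$1$ axiom $r=s$, we have
  \[
    \sem r^\iota=g(\sem r^{\eta\cdot\iota})
    =g(\sem s^{\eta\cdot\iota})=\sem s^\iota
  \]
  in~$A$. All other instances of axioms in~$A$ are evaluated entirely
  in~$FX$ or entirely in~$Q$. Hence~$A$ is a model.

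  Let~$h$ be the homomorphism from the truncation of~$FX$ to~$A$
  extending~$\eta$. By uniqueness, $h_k=\mathit{id}$ for $k\le n$. Now
  $(\mu^{0n},h_{n+1}\cdot\mu^{1n})$ and $(\mu^{0n},g)$ are
  homomorphisms $(M_0Y,M_1Y)\to(Y,Q)$ extending the identity of~$Y$,
  so $h_{n+1}\cdot\mu^{1n}=g$. By Lemma~\ref{lem:em}, $h_{n+1}$ is a
  morphism of $M_0$-algebras. The factorization is unique
  because~$\mu^{1n}$ is surjective: Its image contains the values of
  all depth-$1$ operations on~$Y$ and is closed under depth-$0$
  operations.
\end{proof}

\section{Graded Monads for Local Freshness}\label{sec:local}

We turn to the main theorem, beginning with the two theories
of~\cite{SchulzeEA26}. The theory~$T^\loc$ has pure symbols $0,+$ of
depth~$0$, and a free symbol~$\pre$ and a bound symbol~$\abs$, both
unary and of depth~$1$. We abbreviate $a.\pre(t)$ to~$at$ and
$\nu a.\abs(t)$ to~$\br at$, so that pretraces are terms, and write
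$s\le t$ for $s+t=t$. The axioms say that $0,+$ form a join
semilattice and that
\begin{gather}
  \ell 0=0,\qquad \ell(x+y)=\ell x+\ell y\qquad(\ell\in\barNames),
  \label{ax:dist}\\
  ax\le\br ax.\label{ax:loc}
\end{gather}
The theory~$T^\drop$ additionally has a unary bound symbol~$\res$ of
depth~$0$. Writing $\res_a$ for $\nu a.\res$, its additional axioms are
\begin{gather}
  \res_a x=x\qquad(a\fresh x),\label{ax:fresh}\\
  \res_a\res_b x=\res_b\res_a x,\qquad
  \res_a(x+y)=\res_a x+\res_a y,\qquad \res_a x\le x,\label{ax:filter}\\
  \res_a(ax)=0,\qquad \res_a(\ell x)=\ell\,\res_a x\qquad
  (\ell\notin\{a,\br a\}).\label{ax:prefix}
\end{gather}
All axioms are schemes, taken over all names, all nominal sets~$Y$
with finitely many orbits (up to isomorphism), and all choices of
variables in~$Y$. An algebra therefore satisfies them iff they hold
for all its elements. For `if', recall that valuations preserve
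freshness; for `only if', let~$Y$ be the union of the orbits of the
elements concerned.

Each of the two theories determines a graded semantics
for~$H_\omega$, consisting of its induced graded monad and
\[\textstyle
  \beta(U,V)=\bigl[\,\sum_{(a,x)\in U}ax+\sum_{\bind ax\in V}\br ax\,\bigr].
\]

\begin{theorem}[Local freshness~\cite{SchulzeEA26}]\label{thm:local}
  For states of finitely branching RNTS, the following relations
  coincide:
  \begin{enumerate}
  \item trace equivalence under local freshness;
  \item behavioural equivalence in the graded semantics given
    by~$T^\loc$;
  \item behavioural equivalence in the graded semantics given
    by~$T^\drop$.
  \end{enumerate}
\end{theorem}

\noindent For the proof, fix a nominal set~$X$, and let~$P_n$ be the
nominal set of finite sets of classes of length-$n$ pretraces
over~$X$. By Lemma~\ref{lem:alpha}, the support of $S\in P_n$ consists
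of the free names of its members.

\paragraph*{Erasing bars}
Write $u\sqsubseteq v$ if the pretrace~$u$ arises from~$v$ by erasing
some bars, possibly none. By~\eqref{eq:fn},
\begin{equation}\label{eq:antitone}
  u\sqsubseteq v\implies\FN(v)\subseteq\FN(u).
\end{equation}
For $S,S'\in P_n$, write $S\sqsubseteq S'$ if every class in~$S$ has a
representative~$u$ such that $u\sqsubseteq v$ for some~$v$ with
$[v]_\alpha\in S'$.

\begin{lemma}[cf.~\cite{SchroderEA17}]\label{lem:erase}
  For $S,S'\in P_n$, we have $D(S)\subseteq D(S')$ iff
  $S\sqsubseteq S'$.
\end{lemma}

\begin{proof}
  \emph{`Only if':} Given a class in~$S$, take a representative~$u$
  whose barred names are pairwise distinct and fresh for~$S$ and~$S'$.
  By hypothesis, $\ub(u)=\ub(v)$ for some~$v$ with $[v]_\alpha\in S'$.
  Suppose that~$u$ has~$\br a$ in position~$i$. Since~$a$ is not free
  in~$u$ and is barred only once, this is the first occurrence of~$a$
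  in~$u$, and hence also in~$v$. Since~$a$ is not free in~$v$,
  position~$i$ of~$v$ has a bar. Thus $u\sqsubseteq v$.

  \emph{`If':} Put $G_w=\Fix(\FN(w))$. We first note that
  \begin{equation}\label{eq:class}
    [\ell w]_\alpha=\{\pi\cdot(\ell w') : \pi\in G_{\ell w},\
    w'\alphaeq w\}.
  \end{equation}
  The right side is contained in the left by Lemma~\ref{lem:alpha},
  and it contains~$\ell w$. It is also closed under renaming steps. A
  step at the first letter of $\pi\cdot(\ell w')$ transposes two names
  outside $\FN(\ell w)$ throughout, and is absorbed into~$\pi$. A step
  at a later letter replaces $\pi\cdot w'$ with an $\alpha$-equivalent
  pretrace~$w''$, and is absorbed by replacing~$w'$ with
  $\pi^{-1}\cdot w''$. This proves~\eqref{eq:class}, and removing bars
  gives
  \[
    D(\ell w)=G_{\ell w}\cdot\bigl(\ub(\ell)\,D(w)\bigr).
  \]
  It follows by induction on length that $u\sqsubseteq v$ implies
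  $D(u)\subseteq D(v)$, which suffices. Indeed, in length~$0$ we have
  $u=v$. If $\ell u\sqsubseteq\ell'v$, then $\ub(\ell)=\ub(\ell')$,
  $G_{\ell u}\subseteq G_{\ell'v}$ by~\eqref{eq:antitone}, and
  $D(u)\subseteq D(v)$ by induction.
\end{proof}

\paragraph*{The model of data languages}
We make $P=(P_n)_n$ an algebra by interpreting~$0$ as~$\emptyset$
and~$+$ as union, and putting
\[
  \ell S=\{[\ell w]_\alpha : [w]_\alpha\in S\},\qquad
  \res_a S=\{[w]_\alpha\in S : a\notin\FN(w)\}.
\]
Conditions~\eqref{eq:algebra} hold because these definitions are
equivariant and~$a$ is free in no member of~$\br aS$ or $\res_aS$.
Moreover, $P$ satisfies every axiom of~$T^\drop$
except~\eqref{ax:loc}. The semilattice laws and~\eqref{ax:dist} are
properties of unions and images. The laws~\eqref{ax:filter} hold for
any filters on sets. Law~\eqref{ax:fresh} holds by the description of
$\supp(S)$ above, and~\eqref{ax:prefix} holds by~\eqref{eq:fn}.

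\begin{lemma}\label{lem:model}
  The sets $\DD_n=\{D(S) : S\in P_n\}$ carry a model~$\DD$
  of~$T^\drop$ such that $D\colon P\to\DD$ is a homomorphism.
\end{lemma}

\begin{proof}
  All operations of~$P$ preserve~$\sqsubseteq$. This is clear for
  union and prefixing. For $\res_a$, it follows
  from~\eqref{eq:antitone}: If $u\sqsubseteq v$ and~$u$ passes the
  filter, then so does~$v$. By Lemma~\ref{lem:erase}, the kernel
  of~$D$ is therefore a congruence. As~$D$ is equivariant, $\DD$ is a
  quotient algebra of~$P$.

  The laws of~$P$ that hold for all elements pass to this quotient.
  Law~\eqref{ax:loc} holds in~$\DD$ because $aS\sqsubseteq\br aS$.
  For~\eqref{ax:fresh}, let $a\fresh D(S)$, pick $c\fresh S$, and put
  $S'=(a\ c)\cdot S$. Then $D(S')=D(S)$ and $a\fresh S'$, so
  $\res_aD(S)=D(\res_aS')=D(S')=D(S)$.
\end{proof}

\noindent Let $\val t$ denote the value in~$P$ of a term~$t$ over~$X$
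under the valuation $x\mapsto\{[x]_\alpha\}$.

\begin{proposition}\label{prop:terms}
  For depth-$n$ terms $s,t$ over~$X$ not containing~$\res$, the
  following are equivalent:
  \textup{(1)}~$D(\val s)=D(\val t)$;
  \textup{(2)}~$s=t$ is derivable in~$T^\loc$;
  \textup{(3)}~$s=t$ is derivable in~$T^\drop$.
\end{proposition}

\begin{proof}
  Trivially (2) implies~(3), and (3) implies~(1) by evaluation in the
  model~$\DD$. Assume~(1), and argue in the term model of~$T^\loc$.
  Prefixing is monotone by~\eqref{ax:dist}, so by~\eqref{ax:loc},
  $u\sqsubseteq v$ implies $u\le v$. Using~\eqref{ax:dist}, rewrite~$s$
  and~$t$ as finite, possibly empty, sums of pretraces. This preserves
  $\val s$ and~$\val t$, which are then the sets of classes of the
  summands. For each summand~$w$ of~$s$, Lemma~\ref{lem:erase} provides
  a summand~$w'$ of~$t$ and pretraces $u,v$ with
  \[
    w\alphaeq u\sqsubseteq v\alphaeq w'.
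  \]
  Renaming steps are derivable by (perm) and congruence, so
  $w=u\le v=w'\le t$. Hence $s\le t$, and symmetrically $t\le s$.
\end{proof}

\paragraph*{From terms to states}
It remains to unfold states into terms.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Take $X=1$, and let $(C,\gamma)$ be an RNTS. For a state~$q$ with
  $\gamma(q)=(U,V)$, choose transitions $q\xrightarrow{\ell_i}q_i$,
  one for each element of~$U$ and one for each element of~$V$. Put
  \[\textstyle
    t_0(q)=\star,\qquad t_{n+1}(q)=\sum_i\ell_i\,t_n(q_i).
  \]
  In both graded semantics,
  $\beta(\gamma(q))=[\sum_i\ell_iq_i]$, so the recursion
  defining~$\gamma^{(n)}$ gives $\gamma^{(n)}(q)=[t_n(q)]$.

  Let $L_n(q)$ be the length-$n$ part of $L(q)$. We show
  $\val{t_n(q)}=L_n(q)$ by induction, the case $n=0$ being trivial. By
  definition, $L_{n+1}(q)$ is the union of the sets $\ell L_n(q')$ over
  all transitions $q\xrightarrow{\ell}q'$. The map~$L_n$ is
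  equivariant, and takes values in~$P_n$ by induction. So
  by~\eqref{eq:binder}, the set $\br aL_n(q')$ depends only
  on~$\bind aq'$. The chosen transitions thus suffice, and
  $L_{n+1}(q)=\bigcup_i\ell_iL_n(q_i)=\val{t_{n+1}(q)}$.

  Since~$D$ preserves lengths, states $q,q'$ are trace equivalent
  under local freshness iff $D(\val{t_n(q)})=D(\val{t_n(q')})$ for
  all~$n$. By Proposition~\ref{prop:terms}, this is equivalent, in
  either theory, to $[t_n(q)]=[t_n(q')]$ for all~$n$.
\end{proof}

\begin{remark}\label{rem:finite}
  Proposition~\ref{prop:terms} holds for every~$X$. It thus identifies
  the term model of~$T^\loc$ with~$\DD$, and shows that this model
  embeds into the term model of~$T^\drop$. Some bound on free names is
  essential for Lemmas~\ref{lem:erase} and~\ref{lem:model}. Over $X=1$,
  the sets $\{[b]_\alpha : b\in\Names\}$ and $\{[\br b]_\alpha\}$ both
  have data language~$\Names$. After applying the filter $\res_a$,
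  their data languages are $\Names\setminus\{a\}$ and~$\Names$,
  respectively.
\end{remark}

\section{Conclusions and Future Work}

We have derived the axiomatization of local freshness from the
description of data language inclusion by erasure of bars. Erasing a
bar is an application of the axiom $ax\le\br ax$, which gives
completeness. It never removes a free name, which makes name
restriction well defined on data languages and gives soundness. The
depth-$1$ theorem follows separately from freeness of term models.

The function space construction of~\cite{SchulzeEA26} has a second use
there, in verifying a hypothesis on preservation of monomorphisms that
is needed for the equivalence game. We have not treated the game, and
it would be interesting to see whether erasure of bars simplifies that
step too. A further question is whether the present argument yields an
axiomatization of local freshness for nominal tree
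automata~\cite{PruckerSchroder24}.

\appendix

\section{Omitted Details and Proofs}\label{sec:appendix}

The arguments below are standard. We include them so that nothing
depends on the lemmas of~\cite{SchulzeEA26}.

\subsection*{Proof of Lemma~\ref{lem:alpha}}

A renaming step transposes two names that are not free in the affected
suffix. It thus preserves the free names of that suffix and,
by~\eqref{eq:fn}, of the whole pretrace. To obtain the required
representative, rename the binders from left to right, each time
choosing a name outside the given finite set and fresh for the current
pretrace. Later steps leave earlier positions unchanged.

As $[w]_\alpha\mapsto\FN(w)$ is equivariant, we have
$\FN(w)\subseteq\supp([w]_\alpha)$. Conversely, let
$\pi\in\Fix(\FN(w))$. Choose $w'\alphaeq w$ whose barred names avoid
the finitely many names moved by~$\pi$. Every name in $\supp(w')$ is
free or barred, so $\pi\cdot w'=w'$, and~$\pi$ fixes $[w]_\alpha$.
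\qed

\subsection*{Proof of Lemma~\ref{lem:term}}

\emph{Soundness.} Fix a valuation~$\iota$ in a model. Induction on
terms gives $\sem{\pi\cdot t}^\iota=\pi\cdot\sem t^\iota$. It also
gives $\sem{r\sigma}^\iota=\sem r^\kappa$ whenever the map
$\kappa(y)=\sem{\sigma(y)}^\iota$ is equivariant. Having the same
value is a congruence, so it suffices to check the two rules; their
premisses are never deeper than their conclusions. In (ax), the
premisses say that~$\kappa$ is equivariant, and then
\[
  \sem{(\tau\cdot r)\sigma}^\iota=\tau\cdot\sem r^\kappa
  =\tau\cdot\sem s^\kappa=\sem{(\tau\cdot s)\sigma}^\iota.
\]
In (perm), let $z=\sem{\nu b.f(\vec u)}^\iota$. The premisses give
$\sem{\nu a.f(\vec t\,)}^\iota=(a\ b)\cdot z$. This equals~$z$, since
$a\fresh z$ by the side condition and $b\fresh z$
by~\eqref{eq:algebra}.

\smallskip\noindent\emph{The model $FX$.} Derivable equality is
equivariant, because applying a permutation~$\rho$ to a rule instance
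yields a rule instance. This needs checking only for (ax), where we
replace~$\tau$ with~$\rho\tau$ and~$\sigma$ with
$y\mapsto\rho\cdot\sigma(\rho^{-1}\cdot y)$. The new premiss for
$(\pi,y)$ is then the $\rho$-image of the old premiss for
$(\rho^{-1}\pi\rho,\rho^{-1}\cdot y)$. So the classes of terms form
nominal sets, with equivariant operations
$o_{FX}([\vec t\,])=[o(\vec t\,)]$. For $c\fresh(a,\vec t\,)$, rule
(perm) equates $\nu a.f(\vec t\,)$ with the term
$\nu c.f((a\ c)\cdot\vec t\,)$, for which~$a$ is fresh.
Hence~\eqref{eq:algebra} holds.

Given an axiom $Y\vdash_m r=s$ and a valuation
$\iota\colon Y\to(FX)_k$, choose terms $\sigma(y)$ representing
$\iota(y)$. Equivariance of~$\iota$ gives the premisses of (ax), so
$\sem r^\iota=[r\sigma]=[s\sigma]=\sem s^\iota$.

\smallskip\noindent\emph{Freeness.} A homomorphism extending
$\iota\colon X\to A_0$ must send~$[t]$ to $\sem t^\iota$. This
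assignment is well defined by soundness, is equivariant, and preserves
the operations by the definition of evaluation. \qed

\subsection*{Proof of Lemma~\ref{lem:em}}

The operations~$o_Q$ inherit~\eqref{eq:algebra} from~$FQ$. Evaluating
$\xi\cdot\mu^{00}=\xi\cdot M_0\xi$ at $[o(\vec z)]\in M_0M_0Q$ shows
that $\xi\colon M_0Q\to Q$ preserves them. Since
$\xi\cdot\eta=\mathit{id}$, we have
$\sem r^\iota=\xi(\sem r^{\eta\cdot\iota})$ for all depth-$0$ terms~$r$
and valuations~$\iota$ in~$Q$. So the depth-$0$ axioms pass from~$FQ$
to~$Q$. The claim about $M_nX$ holds by the definition of~$\mu^{0n}$.

Finally, let $(Q',\xi')$ be another $M_0$-algebra, and let
$g\colon Q\to Q'$ be equivariant. If $g\cdot\xi=\xi'\cdot M_0g$, then
evaluation at $[o(\vec x)]$ shows that~$g$ preserves the operations.
Conversely, if~$g$ preserves the operations, then $g\cdot\xi$ and
$\xi'\cdot M_0g$ are homomorphisms extending~$g$, and hence are equal.
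\qed

\end{document}
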